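\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\sk}{\mathrm{skew}}
\newcommand{\eps}{\varepsilon}

\title[Harnack inequality for moving and switching Dirichlet spaces]{Parabolic Harnack inequality for moving and switching Dirichlet spaces}
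\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a scale-invariant parabolic Harnack inequality for non-symmetric local forms on a Dirichlet space whose measure and form domain change in time. Between the times of a set $S$, the measure moves with half a derivative. At the times of $S$, the space is replaced by any other one with a comparable metric. The Harnack constant is bounded over all such evolutions if and only if $S$ has a finite square-root packing constant $K$, and the optimal bound for its logarithm is of order $K^3$. The half derivative cannot be weakened either.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the parabolic Harnack inequality on a Dirichlet space that changes in time. The energy form, its domain and the underlying measure may all vary, and we determine how often and how roughly they may do so.

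For divergence form equations on $\R^n$ with measurable coefficients, the inequality is due to Moser \cite{Moser}, and Aronson and Serrin \cite{AS} added lower order terms. Grigor'yan \cite{Gri} and Saloff-Coste \cite{SC} identified volume doubling and the Poincar\'e inequality as the geometric conditions behind it, and Sturm \cite{Sturm} carried their result over to symmetric Dirichlet spaces. Lierl and Saloff-Coste \cite{LSC} proved the inequality for time-dependent non-symmetric local forms, and Lierl \cite{Lierl} treated fractal-type spaces. In these theorems the forms need only be measurable in time, but they share one domain and act in one space $L^2(X,\mu)$.

When the geometry evolves, the measure evolves with it. The Euclidean model is
\begin{equation}\label{eq:model}
\rho(t,x)\,\partial_t u=\operatorname{div}\big(a(t,x)\nabla u\big).
\end{equation}
Chen and Safonov \cite{CS} showed that upper and lower bounds on $\rho$ and $a$ do not give a Harnack inequality, even for $n=1$. See \cite{HK} for the related instability of heat kernel bounds on graphs. Positive results are known when the density is Lipschitz \cite{KS}. On graphs they are known when the measure is increasing, or has bounded variation on dyadic time intervals \cite{DHZ}. See also \cite{Par}.

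Our goal is to remove the fixed measure and the fixed domain from the theorem of \cite{LSC}, under optimal conditions. We allow two kinds of change. At the times of a countable closed set $S$, the Dirichlet space may \emph{switch} to an unrelated one with a comparable metric. On each component $J$ of $\R\setminus S$, the measure may \emph{move}, with a density $\rho_t$. The quantities that matter are
\[
K(S)=\sup_{\substack{t_0<\dots<t_n\\ t_i\in S}}\frac{\sum_{i}\sqrt{t_i-t_{i-1}}}{\sqrt{t_n-t_0}},
\qquad
[\rho]_J^2=\int_J\!\int_J\frac{\|\rho_t-\rho_{t'}\|_\infty^2}{|t-t'|^2}\,dt\,dt' .
\]
Both are scale-invariant, and neither is assumed to be small. The forms are subject to the hypotheses of \cite{LSC} and to nothing more.

The main result, Theorem \ref{thm:PHI}, is a Harnack inequality with constant $\exp(CK(S)^3)$ whenever the seminorms $[\rho]_J$ are bounded. The case $S=\emptyset$, $\rho=1$ is the theorem of \cite{LSC}, which we use in the proof. By Theorem \ref{thm:switch}, the condition $K(S)<\infty$ is necessary for every $S$, and the exponent $3$ is optimal. By Theorem \ref{thm:modulus}, no modulus of continuity $\omega$ with $\int_0^1\omega(h)^2h^{-2}dh=\infty$ can replace the bound on $[\rho]_J$.

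Sections \ref{sec:frame} and \ref{sec:time} contain the assumptions. Section \ref{sec:sol} treats time intervals on which the measure moves little, and Section \ref{sec:main} passes from those to the general case. The longer proofs are collected in Section \ref{sec:proofs}. The Appendix records the limits of the results and the sources of the techniques.

\section{Framework}\label{sec:frame}

Let $(X,d)$ be a locally compact separable length space. Let $Y\subset X$ be an open set such that $B(x,r)$ is relatively compact whenever $B(x,2r)\subset Y$. We fix constants $\Lambda\ge1$ and $\kappa\ge0$. Unless we say otherwise, $c$ and $C$ denote positive constants that depend only on $\Lambda$. For Dirichlet forms we refer to \cite{FOT}.

\subsection{Reference spaces}

\begin{definition}
A \emph{reference space} consists of a Radon measure $\mu$ with full support and a symmetric strongly local regular Dirichlet form $(\e,\F)$ on $L^2(X,\mu)$, with energy measure $\Gamma$, such that:
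\begin{enumerate}
\item the intrinsic distance $d_\e$ satisfies $\Lambda^{-1}d\le d_\e\le\Lambda d$;
\item if $B(x,2r)\subset Y$, then $\mu(B(x,2r))\le\Lambda\mu(B(x,r))$ and
\[
\inf_{b\in\R}\int_{B(x,r)}|f-b|^2d\mu\le\Lambda r^2\int_{B(x,2r)}d\Gamma(f,f),\qquad f\in\F .
\]
\end{enumerate}
\end{definition}

An intrinsic distance that induces the topology is a length metric \cite{Sto}. Hence the spaces of \cite{LSC} are reference spaces for $d=d_\e$. An $L$-Lipschitz function $\psi$ with compact support belongs to $\F$ and satisfies $d\Gamma(\psi,\psi)\le\Lambda^2L^2d\mu$, see \cite{Sto}. All our spatial cutoff functions are Lipschitz, with values in $[0,1]$.

We write $\|f\|$ for the $L^2(X,\mu)$-norm, and
\[
|f|_\lambda^2=\e(f,f)+\lambda\|f\|^2 .
\]
For $U$ open, $\F_c(U)$ is the set of $f\in\F$ with compact support in $U$, and $\F^0(U)$ is its closure in $\F$.

\subsection{Local bilinear forms}

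Let $\e_t$ be bilinear forms on $\F$, with symmetric and skew-symmetric parts $\e_t^\sym$ and $\e_t^\sk$. We assume that they are local, that is, $\e_t(f,g)=0$ if $f,g$ have disjoint compact supports. Then $\e_t(1,f)$ and $\e_t(f,1)$ make sense for $f\in\F_c(X)$. Set
\[
\e_t^{\mathrm s}(f,g)=\e_t^\sym(f,g)-\e_t^\sym(fg,1),\qquad
\cL_t(f,g)=\tfrac12\big[\e_t^\sk(fg,1)+\e_t^\sk(f,g)\big].
\]
The following is Assumptions 0, 1 and 2 of \cite{LSC}. In the notation used there, $C_1,C_4,C_6\le\Lambda$ and $C_2,C_3^{1/2},C_5,C_7\le\kappa^2$.

\begin{assumption}\label{as:forms}
\begin{enumerate}
\item The forms $\e_t$ are local, continuous on $\F\times\F$ and measurable in $t$. There is $C_t<\infty$ with $|\e_t^\sym(fg,1)|\le C_t|f|_1|g|_1$ for bounded $f,g\in\F$ such that $fg\in\F_c(X)$.
\item The form $\e_t^{\mathrm s}$ extends to a strongly local regular Dirichlet form on $\F$, whose energy measure satisfies $\Lambda^{-1}\Gamma\le\Gamma_t\le\Lambda\Gamma$.
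\item There is a dense subspace $\mathcal D\subset\F\cap\mathcal C_c(X)$, stable under truncation and under $\mathcal C^1$ maps that vanish at $0$, on which
\begin{gather*}
\cL_t(fg,h)=\cL_t(f,gh)+\cL_t(g,fh),\\
\cL_t(\Phi(f_1,\dots,f_m),h)=\sum_i\cL_t\big(f_i,\partial_i\Phi(f_1,\dots,f_m)h\big),\qquad\Phi\in\mathcal C^2(\R^m).
\end{gather*}
\item For $f,g\in\F\cap\mathcal C_c(X)$ and continuous $w>0$ locally in $\F$,
\begin{align*}
|\e_t^\sym(f^2,1)|&\le2\kappa\|f\|\,|f|_{\kappa^2},\\
|\e_t^\sk(f,fg^2)|&\le2\Big(\int f^2d\Gamma(g,g)\Big)^{\frac12}\Big(\Lambda\int g^2d\Gamma(f,f)+\kappa^2\|fg\|^2\Big)^{\frac12},\\
|\e_t^\sk(w,w^{-1}g^2)|&\le2\big(\Lambda\,\e(g,g)\,G\big)^{\frac12}+2\kappa\|g\|\big(\e(g,g)+G\big)^{\frac12},
\end{align*}
where $G=\int g^2d\Gamma(\log w,\log w)$.
\end{enumerate}
\end{assumption}

We write $A_tf=\e_t(f,\cdot)$, and $\langle[A_t,\psi]f,g\rangle=\e_t(\psi f,g)-\e_t(f,\psi g)$.

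\begin{lemma}\label{lem:forms}
Suppose Assumption \ref{as:forms} holds. Let $\lambda>0$, $\lambda\ge\kappa^2$ and $f,g\in\F$.
\begin{enumerate}
\item $|\e_t(f,g)|\le C|f|_\lambda|g|_\lambda$ and $\e_t(f,f)\ge\Lambda^{-1}\e(f,f)-2\kappa\|f\|\,|f|_\lambda$.
\item $Z_t(f,g)=\e_t(1,fg)$ extends to $\F\times\F$, with $|Z_t(f,g)|\le C\kappa\lambda^{-1/2}|f|_\lambda|g|_\lambda$. The forms $\e_t^0=\e_t-Z_t$ satisfy Assumption \ref{as:forms} and $\e_t^0(1,\cdot)=0$.
\item If $\psi$ is an $L$-Lipschitz cutoff, then $|\langle[A_t,\psi]f,g\rangle|\le CL\lambda^{-1/2}|f|_\lambda|g|_\lambda$.
\end{enumerate}
\end{lemma}

\section{Time-dependent Dirichlet spaces}\label{sec:time}

Let $S\subset\R$ be closed. The components of $\R\setminus S$ are called \emph{gaps}. We define $K(S)$ as in the Introduction, and put $K(S)=1$ if $S$ has at most one point. For a density $\rho$ on $J\times X$ set
\[
\Theta_J(t)=\Big(\int_J\frac{\|\rho_t-\rho_{t'}\|_\infty^2}{|t-t'|^2}\,dt'\Big)^{1/2},\qquad[\rho]_J=\|\Theta_J\|_{L^2(J)} .
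\]

\begin{assumption}\label{as:time}
The set $S$ is closed and countable, and $K(S)<\infty$. For each gap $J$ we are given:
\begin{enumerate}
\item a reference space $(\mu^J,\e^J,\F^J)$;
\item forms $\e_t$, $t\in J$, that satisfy Assumption \ref{as:forms} on that space;
\item a measurable $\rho:J\times X\to[\Lambda^{-1},\Lambda]$ with $[\rho]_J\le\Lambda$.
\end{enumerate}
\end{assumption}

The measure at time $t\in J$ is $\rho_t\mu^J$. The data on different gaps have only $d$, $\Lambda$ and $\kappa$ in common. We omit the superscript $J$ when we work in a single gap.

\begin{example}
(i) Let $X=\R^n$. On each gap choose a Muckenhoupt weight $w_J\in A_2$, with uniformly bounded $A_2$-constants. Let $d\mu^J=w_Jdx$ and $\e_t(f,g)=\int a(t,x)\nabla f\cdot\nabla g\,w_Jdx$, with $a$ bounded and uniformly elliptic. The measures on different gaps need not be comparable, and the domains differ.

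(ii) Let $g_t$ be Riemannian metrics, measurable in $t$ and uniformly equivalent to a complete metric $g$ of non-negative Ricci curvature. The equation $\partial_tu=\Delta_{g_t}u$ corresponds to $\rho_t=d\mathrm{vol}_{g_t}/d\mathrm{vol}_g$ and $\kappa=0$. Assumption \ref{as:time} holds with $S=\emptyset$ if $[\rho]_\R<\infty$. It holds with $S=\{0\}\cup\{\pm2^k:k\in\mathbb Z\}$ if $\|\partial_t\rho_t\|_\infty\le\Lambda/|t|$.
\end{example}

\begin{remark}
The condition $K(S)<\infty$ amounts to Aikawa's condition
\[
\int_{t-h}^{t+h}\operatorname{dist}(s,S)^{-1/2}ds\le C\sqrt h,\qquad t\in S,\ h>0 .
\]
By Gehring's lemma and \cite{LT}, it holds exactly when $S$ has Assouad dimension less than $1/2$. We will not use this.
\end{remark}

\section{Solutions of the heat equation}\label{sec:sol}

\subsection{Local weak solutions}

Consider one reference space. For $U\subset X$ open and $1<p<\infty$, let
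\[
\X^p(U)=H^{1/2,p}(\R\to L^2(U,\mu))\cap L^p(\R\to\F^0(U)).
\]
For $\lambda\ge1$ we use the norms
\[
\|u\|_{p,\lambda}=\big\||\partial_t|^{1/2}u\big\|_{L^p(\R\to L^2)}+\big\||u|_\lambda\big\|_{L^p(\R)},
\]
with $\lambda=1$ by default. Let $\Y^p(U)$ be the dual of $\X^{p'}(U)$. Finite sums of \emph{test functions} $\chi(t)\phi(x)$, with $\chi\in\mathcal C_c^\infty(\R)$ and $\phi\in\F_c(U)$, are dense in $\X^p(U)$.

If $\varphi$ is a test function supported in a gap, then $\rho\varphi\in H^{1/2}(\R\to L^2)$, and it has compact support. Hence, for $u\in\X^p(X)$ with $p\ge2$, we may define
\[
\langle\cP u,\varphi\rangle=\langle\partial_tu,\rho\varphi\rangle+\int\e_t(u,\varphi)\,dt .
\]
This depends only on the values of $u$ near the support of $\varphi$.

\begin{definition}\label{def:sol}
Let $J$ be an open interval in a gap and let $B$ be a ball. A \emph{solution} in $J\times B$ is a function $u$ that agrees locally with elements of $\X^p(X)$ for some $p>2$, and satisfies $\langle\cP u,\varphi\rangle=0$ for all test functions supported in $J\times B$.

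For an arbitrary open interval $I$, a \emph{solution} in $I\times B$ is a solution in $(I\cap J)\times B$ for every gap $J$ whose continuous version extends continuously to $I\times B$.
\end{definition}

Continuous versions exist on each gap by Lemma \ref{lem:holder}. Continuity at the times of $S$ is the matching condition between the different spaces. When $\Theta_J$ is bounded, one may take $p=2$ in the definition, by Lemma \ref{lem:meyers}. In particular, for $\rho=1$ the weak solutions of \cite{LSC} are included. Indeed, after a cutoff they lie in $L^2(\R\to\F)\cap H^1(\R\to\F')\subset\X^2(X)$.

Constants need not be solutions. We therefore also consider the equation
\begin{equation}\label{eq:theta}
\cP u=\theta(t)A_t1,
\end{equation}
with $\theta$ bounded and measurable. If $\theta$ is constant, \eqref{eq:theta} says that $u-\theta$ is a solution.

\subsection{Good intervals}

An open interval $J$ inside a gap is \emph{$\eps$-good} if
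\[
[\rho]_J^2+\kappa^2|J|\le\eps^2 .
\]
The left side is continuous and superadditive in $J$. Subintervals of good intervals are good, and every time outside $S$ lies in a good interval.

We call $\ell=|J|^{1/2}$ the \emph{width} of $J$. Divide time by $\ell^2$ and $d$ by $\ell$, and multiply all forms by $\ell^2$. This preserves the assumptions and $[\rho]_J$, and replaces $\kappa$ by $\kappa\ell$. We may thus \emph{normalize} a good interval to $J=(0,1)$.

We then extend the coefficients to $\R$. Let $\pi(t)=\operatorname{dist}(t,2\mathbb Z)$ and $\bar\rho=\int_0^1\rho_t\,dt$. Let $\zeta$ be a Lipschitz cutoff supported in $[-1,2]$ and equal to $1$ on $[0,1]$. Replace $\e_t$ by $\e_{\pi(t)}$ and $\rho_t$ by $\bar\rho+\zeta(t)(\rho_{\pi(t)}-\bar\rho)$. We have $\|\rho_t-\bar\rho\|_\infty\le\Theta_J(t)$ on $J$, and $\pi$ is $1$-Lipschitz. It follows that $\Theta_\R(t)\le C\Theta_J(\pi(t))$, and that $\Theta_\R(t)\le C[\rho]_J/|t|$ for $|t|\ge4$. Therefore
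\begin{equation}\label{eq:small}
\kappa+\|\Theta_\R\|_{L^2(\R)}+\|\rho-\bar\rho\|_{L^2(\R\to L^\infty)}\le C\eps .
\end{equation}
The next proposition refers to these extended coefficients.

\begin{proposition}\textbf{\em(Solvability)}\label{prop:solve}
There is $q=q(\Lambda)\in(2,8/3]$ with the following properties.
\begin{enumerate}
\item Let $2<p\le q$ and $\eps\le\eps(p,\Lambda)$. For all open $U$ and all $\lambda\ge1$, the operator $\cP+\lambda\rho$ is an isomorphism from $\X^p(U)$ onto $\Y^p(U)$. For the norms with parameter $\lambda$, it and its inverse have norm at most $C$.
\item The same holds for $p=2$ if $\eps$ and $\|\Theta_\R\|_\infty$ are small. The inverses for different exponents agree where they are both defined.
\item With $\vartheta=1-2/q$, we have $\|(\rho-\bar\rho)\partial_tw\|_{\Y^2(X)}\le C\eps^\vartheta\|w\|_{\X^q(X)}$.
\end{enumerate}
\end{proposition}

For $F\in\Y^p(U)$ with compact support in time, we write $\cP^{-1}F=e^t(\cP+\rho)^{-1}(e^{-t}F)$.

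\begin{lemma}\label{lem:meyers}
On each gap, every solution is locally in $\X^q(X)$. If $\Theta_J$ is bounded, this remains true when $p=2$ is allowed in Definition \ref{def:sol}.
\end{lemma}

\begin{lemma}\textbf{\em(Comparison)}\label{lem:comp}
Let the coefficients be normalized and extended, with $\eps$ small. Suppose $e^{-t}z=G+k$, where $0\le G\in\X^q(X)$ and $k\in\X^q(U)$. If $\cP z=f$ in $(-\infty,T)\times U$ for some $0\le f\in L^2$ with compact support, then $z\ge0$ for $t<T$.
\end{lemma}

In particular, $\cP^{-1}F$ vanishes up to any time up to which $F$ vanishes.

\subsection{Estimates on good intervals}

Every ball $B(y,R)$ in this subsection and in Section \ref{ssec:prop} is assumed to satisfy $B(y,4R)\subset Y$. We write $\|u\|_Q$ for the quadratic mean of $u$ over a cylinder $Q$ with respect to $dt\,d\mu$. H\"older norms refer to the distance $|t-t'|^{1/2}+d(z,z')$.

In the next three statements, $J=(0,1)$ is $\eps$-good, $Q=J\times B(y,R)$, and $Q'$ is a cylinder with centre $y$ and compact closure in $Q$. The constants $C$ may depend on the radii and end times of $Q$ and $Q'$. The exponents and the required smallness of $\eps$ do not.

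By the \emph{frozen equation} we mean $\bar\rho\,\partial_tv+A_t^0v=0$, where $A_t^0$ corresponds to $\e_t^0$. Constants solve it.

\begin{proposition}\textbf{\em(\cite{LSC})}\label{prop:LSC}
There is $\alpha_0\in(0,1)$ such that every solution $v$ of the frozen equation in $Q$ that is locally in $\X^2(X)$ satisfies $\|v\|_{\mathcal C^{\alpha_0}(Q')}\le C\|v\|_Q$. If $v\ge0$, then $v(t,z)\le Cv(t',z')$ for all $(t,z),(t',z')\in Q'$ with $t'-t\ge1/100$.
\end{proposition}

\begin{proof}
The forms $\e_t^0$ satisfy the hypotheses of \cite{LSC} for the fixed measure $\bar\rho\mu$. The intrinsic distance for this measure is a length metric comparable to $d$. So doubling and the Poincar\'e inequality hold for its balls in the interior of $B(y,R)$; see \cite{HaK,Sturm}. For a cutoff $\psi$, the function $\psi v$ is locally in $L^2(J\to\F)$ and has time derivative in $L^2(J\to\F')$. It is therefore continuous in $L^2$. The claims are now the $L^2$ mean value estimate, the H\"older estimate and the Harnack inequality of \cite{LSC}, combined with covering and chaining.
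\end{proof}

\begin{lemma}\textbf{\em(Approximation)}\label{lem:approx}
Let $\eps$ be small, and let $u$, locally in $\X^q(X)$, solve \eqref{eq:theta} in $Q$. Then there is a solution $v$ of the frozen equation in $Q'$ such that
\[
\|u-v\|_{Q'}\le C\big(\eps^\vartheta\|u\|_Q+\kappa\|\theta\|_\infty\big).
\]
\end{lemma}

\begin{lemma}\textbf{\em(H\"older estimate)}\label{lem:holder}
In the same situation, with $\alpha=\alpha_0/2$,
\[
\|u\|_{\mathcal C^\alpha(Q')}\le C\big(\|u\|_Q+\kappa\|\theta\|_\infty\big).
\]
\end{lemma}

The last lemma of this section reaches both end points of the interval, which may belong to $S$. Its constants depend only on $\Lambda$.

\begin{lemma}\textbf{\em(Expansion of positivity)}\label{lem:expand}
There are $\eps_0,c_0\in(0,1)$ such that the following holds. Let $(t_0,t_1)$ be $\eps_0$-good, of width $\ell$. Let $u\ge0$ be continuous on $[t_0,t_1]\times B(y,6\ell)$, and suppose $u-\theta$ is a solution in the interior for a constant $\theta$. Then
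\[
\inf_{B(y,2\ell)}u(t_1,\cdot)\ge c_0\inf_{B(y,\ell)}u(t_0,\cdot)-C|\theta|\kappa\ell .
\]
\end{lemma}

From now on, \emph{good} means $\eps_0$-good, where $\eps_0$ is so small that all of the above applies.

\section{Main results}\label{sec:main}

\subsection{Propagation of positivity across the switching times}\label{ssec:prop}

The \emph{pieces} of an interval $(t_0,t_1)$ are the components of $(t_0,t_1)\setminus S$. Let $\sigma(t_0,t_1)$ be the sum of their widths. In this subsection we work in a time interval $I$ all of whose pieces are good, and we assume that
\begin{equation}\label{eq:pack}
\sigma(t_0,t_1)\le K\sqrt{t_1-t_0}\qquad\text{for all }t_0<t_1\text{ in }I .
\end{equation}
The squares of the widths add up to $t_1-t_0$. Hence $\sigma(t_0,t_1)\ge\sqrt{t_1-t_0}$, and some piece has width at least $\sqrt{t_1-t_0}/K$. By dominated convergence, $\sigma$ is continuous.

The first lemma says that a piece of width $\ell$ displaces a solution by $O(\ell)$, and that these displacements add up.

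\begin{lemma}\label{lem:persist}
There is $C_*\ge1$ with the following property. Let $\kappa R\le1$. Let $u\ge0$ be continuous on $[t_0,t_1]\times B(y,2R)$, and suppose $u-\theta$ is a solution for a constant $\theta$. If $u(t_0,\cdot)\ge m\ge0$ on $B(y,R)$, then
\[
u(t_1,y)\ge m-C_*(m+|\theta|)\,\frac{\sigma(t_0,t_1)}R .
\]
\end{lemma}

\begin{proof}
Let $\phi=m(1-d(y,\cdot)/R)^+$ and
\[
F(t)=\max_{\overline{B(y,R)}}\big(\phi-u(t,\cdot)\big)^+ .
\]
Then $F$ is continuous, $F(t_0)=0$, and $u(t,\cdot)\ge\phi-F(t)$ on all of $B(y,2R)$. We claim that, for each piece $(a,b)$ of width $\ell$,
\begin{equation}\label{eq:Fstep}
F(b)\le F(a)+C(m+|\theta|)\ell/R .
\end{equation}
Since $F\le m$, we may assume $n=\lfloor R/6\ell\rfloor\ge1$. Fix $z\in\overline{B(y,R)}$ and let $h=\phi(z)-F(a)$. If $h\le0$, then $\phi(z)-u(b,z)\le F(a)$. So assume $0<h\le m$. For $1\le k\le n$ let
\[
D_k=\sup_{[a,b]\times B(z,6k\ell)}(h-u)^+\le h .
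\]
On $[a,b]\times B(z,6(k+1)\ell)$ the function $u-h+D_{k+1}$ is non-negative. At time $a$ it is at least $D_{k+1}-6(k+1)m\ell/R$. It differs from a solution by a constant of size at most $m+|\theta|$. Apply Lemma \ref{lem:expand} on the intervals $(a,t)$, $t\le b$, with centres in $B(z,6k\ell)$. As $\kappa\le1/R$, this gives
\[
D_k\le(1-c_0)D_{k+1}+C(k+1)(m+|\theta|)\ell/R .
\]
Iterating, we get
\[
D_1\le C(m+|\theta|)\ell/R+(1-c_0)^{n-1}m\le C'(m+|\theta|)\ell/R .
\]
Since $\phi(z)-u(b,z)\le F(a)+D_1$, this proves \eqref{eq:Fstep}.

To sum \eqref{eq:Fstep}, replace $F$ on each piece by its affine interpolant. Subtract a primitive of the integrable function that equals $C(m+|\theta|)/(R\ell)$ on each piece of width $\ell$. The result is continuous, and it is non-increasing on each piece. Because $S$ is countable, it is non-increasing on $[t_0,t_1]$. Hence $F(t_1)\le C(m+|\theta|)\sigma(t_0,t_1)/R$. Finally, $u(t_1,y)\ge m-F(t_1)$.
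\end{proof}

Set $c_*=1/(4C_*)$. In the next two lemmas, $\kappa R\le1$ and $u\ge0$ is a solution that is continuous on $[t_0,t_1]\times B(y,4R)$.

\begin{lemma}\label{lem:double}
If $\sigma(t_0,t_1)\le c_*R$, then
\[
\inf_{B(y,2R)}u(t_1,\cdot)\ge\exp\Big(-\frac{CR^2}{t_1-t_0}\Big)\inf_{B(y,R)}u(t_0,\cdot).
\]
\end{lemma}

\begin{proof}
Let $T=t_1-t_0\le R^2/16$ and $\lambda=T/4R\le R/64$. Call a piece \emph{long} if its width is at least $\lambda$. The other pieces have total length at most $\lambda\sigma(t_0,t_1)\le T/16$. Cut each long piece into equal parts with width in $[\lambda/2,\lambda]$. There are $n\le4T/\lambda^2=64R^2/T$ parts, and their widths add up to at least $15T/16\lambda\ge3R$. The parts are separated by at most $n+1$ intervals, which we call \emph{stretches}.

We follow a lower bound $u\ge m$ on a ball $B(y,\varrho)$ forward in time. We start from $\varrho=R$ and never let $\varrho$ exceed $3R$.

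Across a part of width $\ell\le\varrho$, the bound becomes $c_0m$ on $B(y,\varrho+\ell)$. This follows from Lemma \ref{lem:expand}: in a length space, each point of $B(y,\varrho+\ell)$ is within $2\ell$ of the centre of a ball of radius $\ell$ inside $B(y,\varrho)$.

Across a stretch $(a,b)$, the bound becomes $m/2$ on $B(y,\varrho-2C_*\sigma(a,b))$, by Lemma \ref{lem:persist}.

The total loss of radius is at most $2C_*c_*R=R/2$. So $\varrho\ge R/2$ at all times, and $\varrho\ge5R/2$ at time $t_1$. The lower bound has been multiplied by at least $c_0^n2^{-n-1}$.
\end{proof}

\begin{lemma}\label{lem:growth}
There is $C_0\ge1$ such that, if $R^2\le t_1-t_0\le4R^2$ and $0<\varrho\le R$, then
\[
\inf_{B(y,R)}u(t_1,\cdot)\ge e^{-CK^3}\Big(\frac\varrho R\Big)^{C_0K^2}\inf_{B(y,\varrho)}u(t_0,\cdot).
\]
\end{lemma}

\begin{proof}
We may assume $\varrho=2^{-j}R$. Let $R_i=\min(2^i\varrho,R)$ and $s_0=t_0$. Define $s_{i+1}\le t_1$ by $\sigma(s_i,s_{i+1})=c_*R_i$ for as long as this is possible. Then
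\[
c_*^2R_i^2/K^2\le s_{i+1}-s_i\le c_*^2R_i^2 .
\]
By Lemma \ref{lem:double}, each step carries a lower bound from $B(y,R_i)$ to $B(y,2R_i)$, at the cost of a factor $e^{-CK^2}$. Since $\sum_{i\le j}c_*^2R_i^2<R^2$, at least $j+1$ steps are completed.

Let $n\ge1$ be the number of steps with $R_i=R$. All but two of the pieces of $(s_i,s_{i+1})$ are pieces of $(t_0,t_1)$. Summing over these $n$ steps,
\[
nc_*R\le\sigma(t_0,t_1)+2\sum\sqrt{s_{i+1}-s_i}\le2KR+4\sqrt n\,R .
\]
Thus $n\le CK$. After the last step we have a lower bound on $B(y,2R)$, and the remaining interval has $\sigma\le c_*R$. Lemma \ref{lem:persist} carries the bound to $\{t_1\}\times B(y,R)$ with a factor $3/4$. The total factor is at least $e^{-CK^2(j+K)}$.
\end{proof}

\subsection{Parabolic Harnack inequality}

Let $\tau>0$, $\delta\in(0,1)$ and $s\in\R$. Set $I=(s-\tau r^2,s+\tau r^2)$, $Q=I\times B(x,r)$ and
\begin{align*}
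Q_-&=(s-\delta\tau r^2,\ s-\tfrac\delta2\tau r^2)\times B(x,\delta r),\\
Q_+&=(s+\tfrac\delta2\tau r^2,\ s+\delta\tau r^2)\times B(x,\delta r).
\end{align*}

\begin{theorem}\textbf{\em(Parabolic Harnack inequality)}\label{thm:PHI}
Suppose Assumption \ref{as:time} holds and $B(x,2r)\subset Y$. Every non-negative solution $u$ in $Q$ satisfies
\[
\sup_{Q_-}u\le\exp\big(CK(S)^3\big)\inf_{Q_+}u,
\]
where $C$ depends only on $\Lambda$, $\tau$, $\delta$ and an upper bound for $\kappa r$.
\end{theorem}

\begin{proof}
By superadditivity, each piece of $I$ can be cut into at most
\[
N=1+(\Lambda^2+2\tau\kappa^2r^2)/\eps_0^2
\]
good intervals. Add the cutting points to $S$. By the Cauchy--Schwarz inequality, \eqref{eq:pack} then holds with $K=3\sqrt N\,K(S)$, where $K(S)$ refers to the original set.

Let $(t_0,y_0)$ and $\ell$ be such that $2\kappa\ell\le1$ and $[t_0-\ell^2,t_0+4\ell^2]\times B(y_0,40\ell)\subset Q$. We claim that
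\begin{equation}\label{eq:onestep}
u(t_0,y_0)\le e^{CK^3}u(t_0+4\ell^2,z),\qquad z\in B(y_0,\ell).
\end{equation}
Write $D_\varrho(t,y)=[t-\varrho^2,t]\times\{z:d(y,z)\le\varrho\}$. Let $\gamma=C_0K^2$ and
\[
\Sigma=\sup_{0\le\varrho<\ell}\Big(1-\frac\varrho\ell\Big)^\gamma\max_{D_\varrho(t_0,y_0)}u\ \ge\ u(t_0,y_0).
\]
We may assume $\Sigma>0$. Choose $\varrho$ and $(t_*,y_*)\in D_\varrho(t_0,y_0)$ so that $M=u(t_*,y_*)$ satisfies $(1-\varrho/\ell)^\gamma M\ge\Sigma/2$. Let $\varrho'=(\ell-\varrho)/2\gamma$. Since $(1-1/2\gamma)^\gamma\ge1/2$, we have
\[
u\le4M\quad\text{on }D_{\varrho'}(t_*,y_*)\subset D_{\varrho+\varrho'}(t_0,y_0).
\]

Let $h=\varrho'/(100C_*K)$. The interval $(t_*-h^2,t_*)$ has a piece of width $\ell'\in[h/K,h]$. Its midpoint $t^*$ satisfies $\sigma(t^*,t_*)\le\varrho'/100C_*$. Suppose that $u(t^*,\cdot)\le M/2$ on $B(y_*,\varrho'/2)$. Then Lemma \ref{lem:persist}, applied to $4M-u$, gives $3M\ge3.5M-0.15M$, which is false. So $u(t^*,y^*)>M/2$ for some $y^*\in B(y_*,\varrho'/2)$.

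Apply Lemma \ref{lem:holder} on that piece, where $0\le u\le4M$ on $B(y^*,\ell')$. It gives $u(t^*,\cdot)\ge M/4$ on a ball with centre $y^*$ and radius $c\ell'\ge c'(\ell-\varrho)K^{-4}$. Now use Lemma \ref{lem:growth} with $R=2\ell$, from $t^*$ to $t_0+4\ell^2$. For $z\in B(y_0,\ell)\subset B(y^*,2\ell)$ we obtain
\[
u(t_0+4\ell^2,z)\ge e^{-CK^3}(cK^{-4})^\gamma\Big(1-\frac\varrho\ell\Big)^\gamma\frac M4\ge e^{-C'K^3}\Sigma .
\]
This proves \eqref{eq:onestep}.

Finally let $(t,y)\in Q_-$ and $(t',y')\in Q_+$. Join $y$ to $y'$ by a curve in $B(x,\delta r)$ of length less than $2r$. Define $\ell$ by $4n\ell^2=t'-t$. For a suitable $n$, depending only on $\tau$, $\delta$ and the bound for $\kappa r$, we have $n\ell>2r$ and \eqref{eq:onestep} applies all along the curve. Apply it $n$ times.
\end{proof}

\begin{corollary}\textbf{\em(Global parabolic Harnack inequality)}
Suppose Assumption \ref{as:time} holds with $Y=X$ and $\kappa=0$. Then the Harnack constant is independent of $s$, $x$ and $r$. Solutions satisfy a scale-invariant H\"older estimate, across $S$ as well, and bounded solutions in $(-\infty,0)\times X$ are constant.
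\end{corollary}

\begin{proof}
Constants are solutions by Lemma \ref{lem:forms}(ii). Applying the theorem to $u-\inf u$ and $\sup u-u$ gives the usual decay of oscillation.
\end{proof}

\subsection{Optimality}

All examples are equations \eqref{eq:model} on $X=\R$ with $\frac13\le\rho,a\le3$. The reference space is always the standard one, and $\kappa=0$. We keep $\tau$ and $\delta$ fixed.

\begin{theorem}\textbf{\em(Optimality in the switching times)}\label{thm:switch}
Consider equations \eqref{eq:model} whose coefficients are smooth in $x$ and constant in $t$ on each gap of $S$. There is $c=c(\tau,\delta)>0$ such that the following holds.
\begin{enumerate}
\item For every finite set $S$ there are such an equation, a cylinder $Q$ and a positive solution with $\sup_{Q_-}u\ge c\exp(cK(S)^2)\inf_{Q_+}u$.
\item For every $K\ge1$ there is a finite set $S$ with $K(S)\le K$ for which one can achieve $\sup_{Q_-}u\ge c\exp(cK^3)\inf_{Q_+}u$.
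\end{enumerate}
\end{theorem}

Note that $K(S)$ is the supremum of $K(S')$ over the finite subsets $S'\subset S$. Together with Theorem \ref{thm:PHI}, part (i) therefore gives a characterization.

\begin{corollary}\textbf{\em(Characterization of the admissible sets)}
Let $S\subset\R$ be any closed set, let $\Lambda$ be large and let $\kappa=0$. The Harnack constants of the evolutions that satisfy Assumption \ref{as:time} and switch only at times of $S$ are uniformly bounded if and only if $K(S)<\infty$.
\end{corollary}

\begin{theorem}\textbf{\em(Optimality of the half derivative)}\label{thm:modulus}
Let $\omega:(0,\infty)\to(0,\infty)$ be non-decreasing, with $\omega(h)/h$ non-increasing and
\[
\int_0^1\omega(h)^2h^{-2}\,dh=\infty .
\]
For every $H$ there are smooth $\rho$ and $a$ with $|\rho(t,x)-\rho(t',x)|\le\omega(|t-t'|)$, and a positive solution in a cylinder with $r=1$, such that $\sup_{Q_-}u>H\inf_{Q_+}u$.
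\end{theorem}

If $\rho$ has modulus $\omega$, then $[\rho]_I^2\le2|I|\int_0^{|I|}\omega(h)^2h^{-2}dh$. So convergence of this integral is also sufficient, by Theorem \ref{thm:PHI}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:forms}}

Let $f,g\in\F\cap\mathcal C_c(X)$, and let $\phi$ be a cutoff equal to $1$ near the support of $f$. Apply the second inequality of Assumption \ref{as:forms}(iv) with $\phi\sqrt{1+\eta g}$ in place of $g$. Use $\e_t^\sk(f,f)=0$, divide by $\eta$ and let $\eta\to0$. This gives
\begin{equation}\label{eq:skew}
|\e_t^\sk(f,fg)|\le C\Big(\int f^2d\Gamma(g,g)\Big)^{1/2}|f|_{\kappa^2}.
\end{equation}

(i) We have $\e_t^\sk(f,g)=\cL_t(f,g)-\cL_t(g,f)$. For $f,g\in\mathcal D$, the Leibniz rule then gives $\e_t^\sk(f,fg)=-\cL_t(g,f^2)$. Choose $\zeta\in\mathcal C_c^\infty((\frac12,2))$ with $\sum_{k\in\mathbb Z}\zeta(2^{-k}s)^2=1$ for $s>0$. For $0\le w\in\mathcal D$ let $f_k=\sqrt w\,\zeta(2^{-k}w)$ and $O_k=\{2^{k-1}<w<2^{k+1}\}$. By \eqref{eq:skew} and the chain rule for $\Gamma$,
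\[
|\cL_t(g,f_k^2)|\le C\Big(\int_{O_k}d\Gamma(g,g)\Big)^{\frac12}\Big(\int_{O_k}d\Gamma(w,w)+\kappa^2\int_{O_k}w^2d\mu\Big)^{\frac12}.
\]
The series $\sum f_k^2$ converges to $w$ uniformly and in $\F$, and the sets $O_k$ have bounded overlap. Hence $|\cL_t(g,w)|\le C|g|_\lambda|w|_\lambda$. Splitting $w=w^+-w^-$ removes the sign condition, and this bounds $\e_t^\sk$. The bound for $\e_t^\sym$ and the lower bound follow from Assumption \ref{as:forms}(ii) and (iv) by polarization.

(ii) Taking $f=1$ near the support of $g$ in Assumption \ref{as:forms}(iv) gives
\[
|\e_t^\sk(1,g^2)|\le2\kappa\|g\|\,\e(g,g)^{1/2}.
\]
With the bound on $\e_t^\sym(g^2,1)$ and polarization, this estimates the symmetric form $Z_t$. By bounded approximation, the extension still equals $\e_t(1,fg)$ for bounded $f,g$ with $fg\in\F_c(X)$. Subtracting $Z_t$ changes neither $\e_t^\sk$ nor $\e_t^{\mathrm s}$. It replaces $\e_t^\sym(g^2,1)$ by $-\e_t^\sk(1,g^2)$, which we have just estimated.

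(iii) The symmetric part of $\e_t$ contributes $\int f\,d\Gamma_t(\psi,g)-\int g\,d\Gamma_t(f,\psi)$, which obeys the bound. The skew-symmetric part contributes a symmetric form whose value at $(f,f)$ is $-2\e_t^\sk(f,f\psi)$. Apply \eqref{eq:skew} and polarize. \qed

\subsection{Proof of Proposition \ref{prop:solve}}

For (i) and (ii) we use only the bounds on $\rho$, $\kappa$ and $\Theta_\R$. These survive the rescaling that reduces $\lambda$ to $1$, so let $\lambda=1$. We use the Mikhlin, Riesz--Thorin and Sobolev theorems for functions with values in a Hilbert space \cite{HNVW}.

\smallskip\noindent\emph{STEP 1.}
Let $u,\varphi$ be sums of test functions. Let $\hat u,\hat\varphi,\hat\rho$ be the Poisson extensions in time to the half-plane $\{(t,s):s>0\}$. Integration by parts gives $\langle\partial_tu,\rho\varphi\rangle=M(u,\varphi)+E(u,\varphi)$, where
\begin{align*}
M(u,\varphi)&=\iint\langle\hat\rho\,\partial_s\hat u,\partial_t\hat\varphi\rangle-\langle\hat\rho\,\partial_t\hat u,\partial_s\hat\varphi\rangle\,dt\,ds,\\
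E(u,\varphi)&=\iint\langle\partial_s\hat u,(\partial_t\hat\rho)\hat\varphi\rangle-\langle\partial_t\hat u,(\partial_s\hat\rho)\hat\varphi\rangle\,dt\,ds .
\end{align*}
Let $g_u(t)=(\int_0^\infty\|\nabla\hat u(t,s)\|^2ds)^{1/2}$, where $\nabla=(\partial_t,\partial_s)$. The multiplier $\xi\mapsto(s|\xi|)^{1/2}e^{-s|\xi|}$, with values in $L^2(ds/s)$, satisfies Mikhlin's condition. Therefore
\[
\|g_u\|_p\le C_p\big\||\partial_t|^{1/2}u\big\|_{L^p(\R\to L^2)},\qquad1<p<\infty,
\]
with equality for $p=2$ and $C_2=1$. So $M$ is bounded on $\X^p\times\X^{p'}$.

The gradient of the Poisson kernel has integral zero, so
\[
\|\nabla\hat\rho(t,s)\|_\infty\le\int\frac{\|\rho_{t'}-\rho_t\|_\infty}{(t-t')^2+s^2}\,dt' .
\]
Hilbert's inequality then gives $\int_0^\infty\|\nabla\hat\rho(t,s)\|_\infty^2ds\le C\Theta_\R(t)^2$. Also, $\|\hat\varphi(t,s)\|$ is at most the Hardy--Littlewood maximal function of $\|\varphi\|$ at $t$. For $p>2$ and $1/m=1/2-1/p$, H\"older's inequality yields
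\begin{equation}\label{eq:E}
|E(u,\varphi)|\le C_p\|g_u\|_p\,\|\Theta_\R\|_2\,\|\varphi\|_{L^m(\R\to L^2)} .
\end{equation}
Since $H^{1/2,p'}\subset L^m$, the form $E$ has norm at most $C_p\eps$ on $\X^p\times\X^{p'}$. On $\X^2\times\X^2$ it has norm at most $C\|\Theta_\R\|_\infty$.

\smallskip\noindent\emph{STEP 2.}
Let
\[
\mathcal B(u,\varphi)=M(u,\varphi)+\int\big(\e_t(u,\varphi)+\langle\rho u,\varphi\rangle\big)dt,
\]
and let $\cH$ be the Hilbert transform in $t$. We have $M(u,u)=0$. By the Cauchy--Riemann equations,
\[
M(u,-\cH u)=\iint\langle\hat\rho\nabla\hat u,\nabla\hat u\rangle\ge\Lambda^{-1}\|g_u\|_2^2 .
\]
By Lemma \ref{lem:forms}(i), for small $\kappa$ there is thus $\eta=\eta(\Lambda)>0$ with
\[
\mathcal B(u,(1-\eta\cH)u)\ge c\|u\|_{\X^2}^2 .
\]

Let $\Delta\ge0$ be the self-adjoint operator of $(\e,\F^0(U))$, and let $T=(1-\partial_t^2)^{1/4}+(1+\Delta)^{1/2}$. By the spectral theorem and Mikhlin's theorem, $T$ is an isomorphism from $\X^p(U)$ onto $L^p=L^p(\R\to L^2(U,\mu))$, with constants that depend only on $p$. Define $G$ by
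\[
\langle Gf,h\rangle=\mathcal B\big(T^{-1}f,(1-\eta\cH)T^{-1}h\big),
\]
and define $G'$ in the same way from $E$. The operator $G$ is bounded on $L^2$ and $L^4$, and coercive on $L^2$. Hence $\|1-\beta G\|_{L^2\to L^2}\le1-c$ for a small $\beta=\beta(\Lambda)>0$. By interpolation, $\|1-\beta G\|_{L^p\to L^p}\le1-c/2$ for $2\le p\le q$, if $q>2$ is close enough to $2$.

By Step 1, $G'$ has small norm in each case of (i) and (ii). So $G+G'$ is inverted by the series $\beta\sum_n(1-\beta(G+G'))^n$, which does not depend on $p$. Since $1-\eta\cH$ is invertible, (i) and (ii) follow.

\smallskip\noindent\emph{STEP 3.}
Apply the identity of Step 1 to $\rho-\bar\rho$, with $p=q$. The term $E$ is unchanged. It is estimated by \eqref{eq:E} and the embedding $H^{1/2,2}\subset L^m$. By the maximal theorem and \eqref{eq:small}, the term $M$ is at most
\[
C\|g_w\|_q\|g_\varphi\|_2\|\rho-\bar\rho\|_{L^m(\R\to L^\infty)}\le C\eps^{2/m}\|w\|_{\X^q}\|\varphi\|_{\X^2}.
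\]
As $2/m=\vartheta$, this is (iii). \qed

\subsection{Proof of Lemma \ref{lem:meyers}}

Let $u$ be locally in $\X^p$ with $p<q$. Work on an interval so short that, after normalization, Proposition \ref{prop:solve} applies to both $p$ and $q$. For cutoffs $\chi(t)$ and $\psi(x)$,
\[
(\cP+\rho)(\chi\psi u)=\rho(\chi+\chi')\psi u+\chi[A_t,\psi]u .
\]
By locality we may assume $u\in\X^2(X)$ on the right side. Apply Lemma \ref{lem:forms}(iii) at time $t$ with $\lambda^{1/2}=(1+|u(t)|_1)^{1/4}$. This gives
\[
|\langle[A_t,\psi]u,\phi\rangle|\le C_\psi\,f(t)\big(|\phi|_1+\lambda^{1/2}\|\phi\|\big),\qquad f=|u|_1^{3/4}+\|u\| .
\]
Locally in time, $f\in L^{8/3}$ and $f\lambda^{1/2}\in L^2$. Since $q\le8/3$ and $\X^{q'}\subset L^2(\R\to L^2)$, the right side of the equation lies in $\Y^p\cap\Y^q$. The inverses agree, so $\chi\psi u\in\X^q(X)$. \qed

\subsection{Proof of Lemma \ref{lem:comp}}

Write $w=G+k$ and $F=(\cP+\rho)w\in\Y^q(U)$. Then $F=e^{-t}f\ge0$ for $t<T$. Let $\rho_n$ be mollifications of $\rho$ in time. They satisfy \eqref{eq:small}, and they are independent of $t$ for $t\le-2$.

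Solve $(\cP_n+\rho_n)w_n=F$ with $w_n-G\in\X^q(U)$. The functions $w_n$ are bounded in $\X^q(X)$, and $\rho_n\varphi\to\rho\varphi$ in $H^{1/2}$ for each test function $\varphi$. By uniqueness, $w_n\to w$ weakly. So it suffices to show that $w_n\ge0$ for $t<T$.

We have $0\le w_n^-\le|w_n-G|$, and truncation is bounded on $H^{1/2}$ and on $\F$. Hence $\chi w_n^-\in\X^2(U)$ for $0\le\chi\in\mathcal C_c^\infty((-\infty,T))$, and we may test with it. Since $\rho_n$ is Lipschitz in time, approximation by functions that are smooth in time gives
\[
\langle\partial_tw_n,\rho_n\chi w_n^-\rangle=\frac12\iint\partial_t(\rho_n\chi)\,(w_n^-)^2\,d\mu\,dt .
\]
By locality and continuity, $\e_t(w_n,w_n^-)=-\e_t(w_n^-,w_n^-)$. Moreover $\e_t(h,h)+\int\rho_nh^2d\mu\ge0$ for all $h\in\F$. Therefore $Y_n(t)=\int\rho_n(w_n^-)^2d\mu$ satisfies
\[
Y_n'\le C_n\mathbf 1_{\{t>-2\}}Y_n
\]
in the sense of distributions on $(-\infty,T)$. Near $-\infty$ the function $Y_n$ is non-increasing and in $L^{q/2}$, so it vanishes there. By Gronwall's lemma it vanishes on $(-\infty,T)$. \qed

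\subsection{Proof of Lemma \ref{lem:approx}}

Multiply $\mu$ and the forms by a constant so that $\mu(B(y,R))=1$. Let $\Sigma=\|u\|_Q+\kappa\|\theta\|_\infty$.

\smallskip\noindent\emph{STEP 1.}
Choose cutoffs $\xi_j=\chi_j(t)\psi_j(x)$, all supported in one compact subset of $Q$. We require $\xi_0=1$ on $Q'$, $\xi_{j+1}=1$ near the support of $\xi_j$, and Lipschitz constants at most $L2^j$. Let $\lambda_j=4^j\lambda_0$ with $\lambda_0\ge1+L^2$. Then
\[
(\cP+\lambda_j\rho)(\xi_ju)=\rho(\lambda_j\chi_j+\chi_j')\psi_ju+\chi_j[A_t,\psi_j](\xi_{j+1}u)+\theta\xi_jA_t1 .
\]
By Lemma \ref{lem:forms}(ii), $\psi_jA_t1$ has norm at most $C\kappa$ in the dual of $(\F,|\cdot|_{\lambda_j})$. Let $a_j=\|\xi_ju\|_{q,\lambda_j}$. Proposition \ref{prop:solve} and Lemma \ref{lem:forms}(iii) give
\[
a_j\le CL\lambda_0^{-1/2}a_{j+1}+C\lambda_j\Sigma .
\]
Choose $\lambda_0$ so large that the coefficient of $a_{j+1}$ is at most $1/8$. Since $u$ is locally in $\X^q$, we have $a_j=O(2^j)$. Iteration then gives $a_0\le C\Sigma$.

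\smallskip\noindent\emph{STEP 2.}
Let $w=\xi_0u$ and $\cP_0=\bar\rho\,\partial_t+A_t^0$. In $Q'$ we have $\cP_0w=F$, where
\[
F=\theta\xi_0A_t1-(\rho-\bar\rho)\partial_tw-Z_t(w,\cdot).
\]
By Step 1, Lemma \ref{lem:forms}(ii) and Proposition \ref{prop:solve}(iii),
\[
\|F\|_{\Y^2(X)}\le C\big(\eps^\vartheta\|u\|_Q+\kappa\|\theta\|_\infty\big).
\]
Proposition \ref{prop:solve}(ii) applies to $\cP_0$. Take $v=w-\cP_0^{-1}F$. \qed

\subsection{Proof of Lemma \ref{lem:holder}}

Fix $(t,z)$ near $Q'$ and let $D_\ell=(t-\ell^2/2,t+\ell^2/2)\times B(z,\ell)$. Choose $\ell_0\le1$, depending only on $Q$ and $Q'$, such that $D_{\ell_0}$ has compact closure in $Q$. Let $b(\ell)$ be the mean of $u$ over $D_\ell$, and let $e(\ell)=\|u-b(\ell)\|_{D_\ell}$.

The function $u-b(\ell)$ solves \eqref{eq:theta} with $\theta-b(\ell)$. Apply Lemma \ref{lem:approx} to it at scale $\ell$, and apply Proposition \ref{prop:LSC} to the resulting $v$. By doubling, there is $\nu=\nu(\Lambda)$ such that, for $\gamma\le1/4$,
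\[
e(\gamma\ell)\le C(\gamma^{\alpha_0}+\gamma^{-\nu}\eps^\vartheta)\,e(\ell)+C\gamma^{-\nu}\big(\|\theta\|_\infty+|b(\ell)|\big)\kappa\ell .
\]
Here $C$ depends only on $\Lambda$. Choose first $\gamma$ and then $\eps$ so that the first coefficient is at most $\gamma^\alpha/2$. With $e_j=e(\gamma^j\ell_0)$ and $b_j=b(\gamma^j\ell_0)$, we have
\[
e_{j+1}\le\tfrac12\gamma^\alpha e_j+C\big(\|\theta\|_\infty+|b_j|\big)\kappa\gamma^j,\qquad|b_{j+1}-b_j|\le Ce_j .
\]
Recall that $\kappa\le\eps$. For small $\eps$, induction gives $e_j\le\Sigma\gamma^{j\alpha}$ and $|b_j|\le C\Sigma$, where $\Sigma=e_0+|b_0|+C\kappa\|\theta\|_\infty$. Campanato's criterion, which needs only doubling, finishes the proof. \qed

\subsection{Proof of Lemma \ref{lem:expand}}

Normalize the interval to $(0,1)$ and extend the coefficients. All subintervals of $(-1,3)$ are then $C\eps$-good. Let $m=\inf_{B(y,1)}u(0,\cdot)$. We may assume $m>0$.

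\smallskip\noindent\emph{STEP 1.}
Let $U=B(y,5)$. Let $\psi$ be a cutoff that equals $1$ on $B(y,\frac12)$ and vanishes outside $B(y,\frac34)$. By continuity, $u\ge m\psi/2$ for $0\le t\le\tau_0$ if $\tau_0$ is small. No constant below depends on $\tau_0$. Let $\chi$ be smooth, equal to $0$ near $(-\infty,0]$, non-decreasing on $[0,\tau_0]$, equal to $1$ on $[\tau_0,3]$ and equal to $0$ for $t\ge4$, with $0\le\chi\le1$. Solving on $U$, put
\[
k_1=\cP^{-1}(\chi A_t\psi),\qquad k_2=\cP^{-1}(\chi A_t1),\qquad w=\chi\psi-k_1 .
\]
Both $k_1$ and $k_2$ vanish for $t\le0$. By Lemma \ref{lem:forms} and Proposition \ref{prop:solve}, their quadratic means over $(-1,3)\times U$ are at most $C$ and $C\kappa$ respectively. In $U$ we have
\begin{align*}
\cP w&=\rho\chi'\psi\ge0&&\text{for }t<3,\\
\cP\big(\chi u-\tfrac m2w-\theta k_2\big)&=\rho\chi'\big(u-\tfrac m2\psi\big)\ge0&&\text{for }t<1 .
\end{align*}
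We apply Lemma \ref{lem:comp} to both functions. In the second case $G$ is $e^{-t}\chi u$, cut off outside $U$ and after an arbitrary time $T<1$. We conclude that $w\ge0$ for $t<3$, and that $\chi u\ge\frac m2w+\theta k_2$ for $t<1$. By Lemma \ref{lem:holder}, $|k_2|\le C\kappa$ on $[0,1]\times B(y,2)$. By continuity,
\[
u(1,\cdot)\ge\tfrac m2\,w(1,\cdot)-C|\theta|\kappa\quad\text{on }B(y,2).
\]
It remains to bound $w(1,\cdot)$ from below.

\smallskip\noindent\emph{STEP 2.}
In $(-1,3)\times B(y,\frac12)$, the function $k_1$ solves \eqref{eq:theta} with $\theta=\chi$. Lemma \ref{lem:holder} gives $|k_1(t,y)|\le Ct^{\alpha/2}$ for $0\le t\le1$. Fix $\tau_1=\tau_1(\Lambda)\in(0,\frac12)$ with $C\tau_1^{\alpha/2}\le\frac12$, and take $\tau_0\le\tau_1/4$. Then $w(\tau_1,y)\ge\frac12$, and $w$ is a solution in $(\tau_1/4,3)\times U$.

By Lemma \ref{lem:approx}, there is a solution $v$ of a frozen equation in $(\tau_1/3,\frac52)\times B(y,4)$ that is within $C\eps^\vartheta$ of $w$ in quadratic mean. Both $v$ and $w$ satisfy interior H\"older bounds that do not depend on $\eps$. Hence $|v-w|\le\eta$ on $(\tau_1/2,2)\times B(y,3)$, where $\eta=\eta(\eps,\Lambda)\to0$ as $\eps\to0$. On that cylinder, $v+\eta$ is a non-negative solution of the frozen equation. By Proposition \ref{prop:LSC}, for $z\in B(y,2)$,
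\[
w(1,z)+2\eta\ge v(1,z)+\eta\ge c\,(v(\tau_1,y)+\eta)\ge c/2 .
\]
Choose $\eps_0$ so that $2\eta\le c/4$. \qed

\subsection{Proof of Theorem \ref{thm:switch}}

\noindent\emph{STEP 1.}
Let $a_0=2+\sin x$ and $\rho_0=1/(2+\cos x)$. Let $\mathsf X$ be the diffusion with generator $\rho_0^{-1}\partial_x(a_0\partial_x)$, started uniformly on $[0,2\pi]$. Its drift is $\cos x\,(2+\cos x)$, which has Lebesgue mean $\frac12$. So for some small $\tau_0>0$, the variable $W=(\mathsf X_{\tau_0}-\mathsf X_0)/\sqrt{\tau_0}$ has mean $b>0$. The drift and the diffusion coefficient are bounded, so $\mathbb Ee^{\lambda(W-b)}\le e^{C\lambda^2}$ for all real $\lambda$.

Call a finite run of consecutive gaps a \emph{burst}. On a gap of width $\ell_i$ in a burst, use the coefficients $a_0$ and $\rho_0$ evaluated at $\sqrt{\tau_0}\,x/\ell_i+\xi_i$. The phases $\xi_i$ are independent and uniform on $[0,2\pi]$. Outside the bursts, take $a=\rho=1$.

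Consider the diffusion of \eqref{eq:model}, which runs through the gaps backward in time, and average over the phases. On entering a gap, its position relative to the period is uniform and independent of the past. So its increments over the gaps of the bursts are independent copies of $\ell_iW$. Suppose a burst has duration $T=\sum\ell_i^2$, and $\sigma=\sum\ell_i\ge2r/b$. By Chernoff's bound, the increment over the burst is at most $2r$ with probability at most
\begin{equation}\label{eq:burst}
\exp\big(-c(b\sigma-2r)^2/T\big).
\end{equation}

Place all bursts in the time window, of length $\delta\tau r^2$, between $Q_-$ and $Q_+$. Let $u$ be the solution in $Q=I\times(-r,r)$ with initial value $1$ and lateral value $0$. It is positive and continuous, and smooth on each gap. Up to the window it solves the classical heat equation, so $\sup_{Q_-}u\ge c$. For $(t,0)\in Q_+$, the value $u(t,0)$ is the probability that the diffusion stays in $(-r,r)$. Its average over the phases is at most the product of the bounds \eqref{eq:burst} over all bursts. Fix phases for which $u(t,0)$ is at most this average.

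\smallskip\noindent\emph{STEP 2.}
For (i), choose consecutive points $t_0<\dots<t_n$ of $S$ that attain $K(S)$. Choose $Q$ so that the window is $[t_0,t_n]$, and use a single burst. Then $\sigma=K(S)\sqrt T$ and $r=\sqrt{T/\delta\tau}$. So \eqref{eq:burst} is at most $e^{-cK(S)^2}$ when $K(S)$ is large. For bounded $K(S)$, take $u=1$ and decrease $c$.

For (ii), let $r=1$ and let $n$ be a large integer. Place $n$ bursts in the window, with period $\delta\tau/n$. Each consists of $n^2$ gaps of width $4/(bn^2)$. Then $b\sigma=4$ and $T=16/(bn)^2\le\delta\tau/2n$ for each burst. The product of the bounds \eqref{eq:burst} is at most $e^{-cn^3}$.

Let $S$ be the set of end points of these gaps. A chain $t_0<\dots<t_m$ in $S$ that lies in one burst has ratio at most $n$ in the definition of $K(S)$, by the Cauchy--Schwarz inequality. A chain that spans $k\ge2$ bursts has $\sum\sqrt{t_i-t_{i-1}}\le Ck$ and $t_m-t_0\ge ck/n$. Its ratio is at most $C\sqrt{kn}\le Cn$. Hence $K(S)\le Cn$, and we take $n=\lfloor K/C\rfloor$. Bounded values of $K$ are again trivial. \qed

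\subsection{Proof of Theorem \ref{thm:modulus}}

\noindent\emph{STEP 1.}
Replacing $\omega$ by $\min(\omega(h),\sqrt h)$ preserves the hypotheses. Let $k_j=8^j$ and $w_j=k_j\omega(k_j^{-2})\le1$. Then $\sum w_j^2=\infty$. Fix $n$, let all indices range over $\{1,\dots,n\}$, and set
\[
\mathcal G=\{j:\ w_i\le2^{|i-j|}w_j\text{ for all }i\}.
\]
For each $i$, an index $j$ that maximizes $2^{-|i-j|}w_j$ lies in $\mathcal G$ and satisfies $w_i\le2^{-|i-j|}w_j$. Hence $\sum_{\mathcal G}w_j^2\ge\frac12\sum_{j\le n}w_j^2$.

Along $\mathcal G$, the numbers $w_j/k_j$ decrease and the numbers $w_jk_j$ increase, by a factor of at least $4$ at each step. Splitting the sum at $k_j^2h=1$ and using the two monotonicity properties of $\omega$, we get
\begin{equation}\label{eq:modsum}
\sum_{j\in\mathcal G}\frac{w_j}{k_j}\min(1,k_j^2h)\le C\omega(h),\qquad h>0 .
\end{equation}

\smallskip\noindent\emph{STEP 2.}
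Let $\eta>0$ be a small absolute constant, $d_j=\eta w_j$ and $D^2=\sum_{\mathcal G}d_j^2$. Then $D\to\infty$ as $n\to\infty$. On the torus with coordinates $\xi_j$, $j\in\mathcal G$, define
\[
P=\prod_{j\in\mathcal G}\Big(1+\mathrm i\,\frac{d_j}D\sin\xi_j\Big),\qquad a=1+\tfrac14\operatorname{Im}P,\qquad E=D\operatorname{Im}P,\qquad F=aE .
\]
Since $|P|^2\le e$, we have $\frac12\le a\le\frac32$. The mean of $E$ is zero. By Bessel's inequality, the mean $b$ of $F$ is at least $D/8$.

Write $E=\sum E_j$ and $F=b+\sum F_j$ as sums of martingale differences in the variables $\xi_j$. The $\xi_j$-derivatives of $E$ and $F$ are $O(d_j)$, so $|E_j|+|F_j|\le Cd_j$.

Now substitute $\xi_j=k_jx+k_j^2t$. The functions $E_j$ and $F_j$ have degree at most $2$ in each $\xi_i$. Each of their terms involves $\xi_j$ and no later variable. So their $x$-frequencies have modulus in $[k_j/2,3k_j]$, and their $t$-frequencies have modulus in $[k_j^2/2,3k_j^2]$. Using primitives with mean zero, set
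\[
\phi=1+\sum\partial_x^{-1}E_j,\qquad y=x-bt-\sum\partial_t^{-1}F_j,\qquad m=\partial_xy,\qquad\rho=\frac m\phi .
\]
By the inequalities of Bohr and Bernstein, the $j$-th terms of $\phi$ and $m$ are $O(d_j/k_j)$, and their time derivatives are $O(d_jk_j)$. For small $\eta$ it follows that $\phi$ and $m$ are close to $1$ and that $|y-x+bt|\le1$. By \eqref{eq:modsum}, $\rho$ has modulus $\omega$ in time.

\smallskip\noindent\emph{STEP 3.}
By construction, $\partial_ty=-F=-a\,\partial_x\phi$. Let $\tilde a$ be the function $a\phi m$ expressed in the variables $(t,y)$. It is bounded above and below by absolute constants. Suppose $\partial_tV=\partial_y(\tilde a\,\partial_yV)$, and let $u(t,x)=V(t,y(t,x))$. Then
\[
\phi\,\partial_x(a\partial_xu)=\partial_x(\phi a\,\partial_xu)-F\partial_xu=m\,(\partial_tV-F\partial_yV)=m\,\partial_tu .
\]
So $u$ solves \eqref{eq:model}.

Let $r=1$, and fix $(t_1,0)\in Q_-$ and $(t_2,0)\in Q_+$. Let $V$ be the fundamental solution that starts at the bottom time of $Q$ from the point $y(t_1,0)$. We have $|y(t_2,0)-y(t_1,0)|\ge b\delta\tau-2$. Aronson's Gaussian bounds \cite{Aro} give $u(t_1,0)\ge c$ and $u(t_2,0)\le Ce^{-cb^2}$, with $c$ and $C$ depending only on $\tau$ and $\delta$. Since $b\to\infty$ as $n\to\infty$, the theorem follows. \qed

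\section{Appendix}

\subsection{Remarks on the scope of the results}

Theorem \ref{thm:PHI} is stated for countable $S$. For an uncountable set, continuity is not a sufficient matching condition, because a Cantor function of $t$ would count as a solution. The constant is, however, uniform over all countable closed subsets of any set with $K(S)<\infty$.

When $\Theta_J$ is unbounded, the requirement $p>2$ is part of the definition of a solution. We make no claim about the class $p=2$ in that case.

Our conditions are optimal in terms of switching times and of moduli of continuity. They do not characterize individual densities. For instance, they do not cover all increasing measures, as treated on graphs in \cite{DHZ}. We do not prove heat kernel bounds.

\subsection{Remarks on the techniques}

Testing with the Hilbert transform goes back to Kaplan \cite{Kap}. Auscher and Egert \cite{AE} combined it with a half-derivative condition on the coefficients in the study of maximal regularity. Writing a commutator as a Jacobian of harmonic extensions is a known device, surveyed in \cite{LS}. The gain of integrability in Proposition \ref{prop:solve} follows the scheme of Meyers \cite{Mey}, and Lemma \ref{lem:holder} is Campanato's perturbation argument. The weighted supremum in the proof of Theorem \ref{thm:PHI} comes from Krylov and Safonov \cite{KrS}.

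That oscillating coefficients can create a drift is the mechanism behind the examples of \cite{CS} and \cite{HK}. The product $P$ in the proof of Theorem \ref{thm:modulus} is the imaginary Riesz product of Salem and Zygmund, and the set $\mathcal G$ is chosen as in the construction of frequency envelopes.

\end{document}
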